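# A short proof of Hart's limit theorems for the rank-based order selection test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart (2008) found the limiting null distribution of the rank-based order selection statistic, and with it the local power and Pitman efficiency of the test. We give a short, self-contained proof of all three results. The statistic is the square of a seminorm that is dominated by a harmonically weighted sum of squares. One binomial variance then suffices to replace the ranks by independent variables. We also prove the limit theorem for independent variables, which the original proof quotes. The results on power and efficiency are obtained under weaker hypotheses.

## 1. Results and earlier work

Let
$$Y_i=r(x_i)+\epsilon_i,\qquad x_i=\frac{i-1/2}{n},\qquad 1\le i\le n,$$
where $n\ge2$ and the $\epsilon_i$ are i.i.d. with continuous distribution function $F$. Ties have probability zero. Let $R(Y_i)$ be the rank of $Y_i$, and put $U_i=R(Y_i)/(n+1)$. The rank-based order selection statistic is
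$$R_n=\max_{1\le m<n}\frac1m\sum_{j=1}^m 24n\hat\phi_j^2,\qquad \hat\phi_j=\frac1n\sum_{i=1}^nU_i\cos(\pi jx_i).$$
The ordinary order selection statistic $T_n$ of Eubank and Hart [1] is obtained by replacing $U_i$ by $Y_i$ and $24$ by $2/\hat\sigma^2$, where $\hat\sigma^2$ is a consistent estimator of $\sigma^2=\operatorname{Var}\epsilon_1$.

The main theorem is the following.

**Theorem 1 (null distribution).** *If $r$ is constant, then for every real $t$,*
$$\lim_{n\to\infty}P(R_n\le t)=G(t):=\exp\Big\{-\sum_{j=1}^\infty\frac{P(\chi_j^2>jt)}{j}\Big\}.$$

Here $e^{-\infty}=0$. This is Theorem 2.1 of Hart [5], where the denominator $j$ is misprinted as $t$.

For the two companion theorems, let $Z_1,Z_2,\dots$ be i.i.d. standard normal. For a Riemann integrable (hence bounded) function $g$ on $[0,1]$, put
$$g_j=\int_0^1g(x)\cos(\pi jx)\,dx,\qquad \mathcal T(g)=\sup_{m\ge1}\frac1m\sum_{j=1}^m\big(Z_j+\sqrt2\,g_j\big)^2 .$$
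A *level $\alpha$ test* rejects above a critical value and accepts below it, with null rejection probability tending to $\alpha\in(0,1)$. Let $t_\alpha$ be the $1-\alpha$ quantile of $G$. We write $\Rightarrow$ for convergence in distribution.

**Theorem 2 (local power).** *Let $r=a_n\beta/\sqrt n$, where $a_n\to a\in\mathbb R$ and $\beta$ is Riemann integrable. Suppose that the distribution function $H$ of $\epsilon_1-\epsilon_2$ has a finite derivative $h_0$ at $0$. Then*
$$R_n\Rightarrow\mathcal T(\sqrt{12}\,h_0a\beta),$$
*and the power of a level $\alpha$ rank test tends to $P\{\mathcal T(\sqrt{12}\,h_0a\beta)\ge t_\alpha\}$.*

**Theorem 3 (efficiency).** *Let $\beta$ and $H$ be as in Theorem 2, and suppose that $\epsilon_1$ has a density $f$ and a finite fourth moment. Consider the alternative $r=\beta/\sqrt n$. The ordinary level $\alpha$ test with $n$ observations and the level $\alpha$ rank test with $n^*$ observations have the same limiting power if*
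$$\frac{n}{n^*}\to12\sigma^2\Big(\int f^2\Big)^2 .$$
*This number is therefore the Pitman–Noether efficiency as defined in [5].*

Theorems 2 and 3 contain Theorems 2.2 and 2.3 of [5]. Those assume that $\beta$ is piecewise Lipschitz and that $H$ has a density which is Lipschitz near $0$.

### Earlier proofs

The limit theory of $T_n$ is due to Eubank and Hart [1] and Hart [4, Chapter 7]. The statistic $R_n$ was proposed in [4], and its properties were conjectured there. The only proofs I know are those in [5].

- **Null distribution.** The proof compares the ranks with the variables $F(\epsilon_i)$ and quotes [4, Theorem 7.2] for the latter. To control the error it bounds the variance of a quadratic form in dependent variables. This requires a quadruple sum split into five types of mixed moments, the evaluation of the associated trigonometric sums, and fourth moments of uniform order statistics.
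- **Local power.** The bias is estimated separately at low and high frequencies. The stochastic step, (A.8) in [5], is omitted as analogous to the null case, although the ranks are no longer exchangeable.
- **Efficiency.** The proof also quotes [4, Theorem 7.10].

### What is new

Inequality (2) below makes the whole fourth-moment analysis of the ranks unnecessary: Lemma 1 replaces it. The same inequality gives the step omitted in [5], and it bounds the bias without splitting frequencies (Lemma 3). Lemma 2 proves directly what is needed from both theorems of [4].

Nothing from [1], [4] or [5] is assumed. We use the central limit theorem, the strong law and other textbook facts. The closed form of $G$ comes from a classical random walk identity, whose standard proof is recalled in the Appendix.

Several ingredients are old. Comparing ranks with $F(\epsilon_i)$ goes back to Hájek [3], and the exchangeability identity in Lemma 1 also appears in [5]. Lemma 2 uses the familiar device of applying Chebyshev's inequality along the squares, which to my recollection also appears in the raw-data proofs [1, 4]. Counting overlapping pairs, as in Lemma 3, is the usual variance bound for $U$-statistics [6].

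## 2. The statistic as a seminorm

Write $|\cdot|$ for the Euclidean norm on $\mathbb R^n$. The discrete cosine vectors
$$e_j=\sqrt{2/n}\,\big(\cos(\pi jx_i)\big)_{i=1}^n,\qquad 1\le j<n,$$
are orthonormal and orthogonal to $\mathbf 1=(1,\dots,1)$. Let $\Pi_m$ be the orthogonal projection onto the span of the $e_j$ with $j\le\min(m,n-1)$, and define
$$N(v)=\max_{m\ge1}\frac{|\Pi_mv|}{\sqrt m}.$$
Then $N$ is a seminorm with $N(\mathbf 1)=0$. Moreover $R_n=12N(U)^2$ and $T_n=N(Y)^2/\hat\sigma^2$.

It is convenient to rescale the ranks. Put
$$W_i=\frac1{n-1}\sum_{k\ne i}1\{Y_k<Y_i\},\qquad W_i^0=\frac1{n-1}\sum_{k\ne i}1\{\epsilon_k<\epsilon_i\}.$$
Since $(n+1)U=(n-1)W+\mathbf 1$,
$$R_n=\Big(\frac{n-1}{n+1}\Big)^2N\big(\sqrt{12}\,W\big)^2. \tag{1}$$

The key observation is that $1/m\le1/j$ for $j\le m$, so
$$N(v)^2\le\sum_{j=1}^{n-1}\frac{\langle v,e_j\rangle^2}{j}\le|v|^2. \tag{2}$$
Hence every random vector $D$ satisfies
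$$E\,N(D)^2\le(1+\log n)\max_{j}E\langle D,e_j\rangle^2. \tag{3}$$
Taking the maximum over $m$ thus costs only a logarithm, whatever the dependence among the coefficients.

## 3. Proof of the main theorem

Let $V_i=F(\epsilon_i)$. These variables are i.i.d. uniform on $(0,1)$.

**Lemma 1.** $\displaystyle E\,N(W^0-V)^2\le\frac{1+\log n}{3(n-1)}.$

*Proof.* Let $D=W^0-V$. Given $\epsilon_1$, the variable $(n-1)W_1^0$ is binomial with parameters $n-1$ and $V_1$. So
$$ED_1^2=\frac{E\,V_1(1-V_1)}{n-1}=\frac1{6(n-1)}.$$
A unit vector $c\perp\mathbf 1$ has $\sum_{i\ne k}c_ic_k=-1$. As the coordinates of $D$ are exchangeable,
$$E\langle D,c\rangle^2=ED_1^2-ED_1D_2\le2ED_1^2 .$$
Now apply (3). ∎

The next lemma treats independent variables. Theorem 1 needs only the case $g=0$.

**Lemma 2.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. with mean $0$, variance $1$ and $\kappa=E\xi_1^4<\infty$. Let $g$ be Riemann integrable, and put $\xi=(\xi_i)_{i\le n}$ and $b=(g(x_i)/\sqrt n)_{i\le n}$. Then*
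$$N(\xi+b)^2\Rightarrow\mathcal T(g).$$
*The limit lies in $[1,\infty)$ almost surely and has no atom in $(1,\infty)$.*

*Proof.* Put
$$A_{n,m}=\frac{|\Pi_m(\xi+b)|^2}{m},\qquad A_m=\frac1m\sum_{j=1}^m(Z_j+\sqrt2\,g_j)^2 .$$
Since $\sum g_j^2<\infty$, the strong law and the triangle inequality give $A_m\to1$ almost surely. So $1\le\mathcal T(g)<\infty$, and the supremum is attained whenever it exceeds $1$. Each $A_m$ is atomless, which proves the last assertion.

*Bounded $m$.* The $e_j$ are orthonormal, with entries bounded by $\sqrt{2/n}$. For fixed $M$, the Lindeberg central limit theorem therefore gives $(\langle\xi,e_j\rangle)_{j\le M}\Rightarrow(Z_j)_{j\le M}$. Also, $\langle b,e_j\rangle$ is a Riemann sum converging to $\sqrt2\,g_j$. Thus for every $t$,
$$\lim_{n\to\infty}P\Big(\max_{m\le M}A_{n,m}\le t\Big)=P\Big(\max_{m\le M}A_m\le t\Big). \tag{4}$$
The right side decreases to $P(\mathcal T(g)\le t)$ as $M\to\infty$. Hence
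$$\limsup_{n\to\infty}P\big(N(\xi+b)^2\le t\big)\le P\big(\mathcal T(g)\le t\big).$$
This bound is $0$ for $t<1$. It remains to prove the matching lower bound for $t>1$.

*Large $m$.* The matrix $(p_{ik})$ of $\Pi_m$ satisfies $\sum_{i,k}p_{ik}^2=\sum_ip_{ii}\le m$. The terms of
$$|\Pi_m\xi|^2=\sum_ip_{ii}\xi_i^2+2\sum_{i<k}p_{ik}\xi_i\xi_k$$
are uncorrelated. Therefore $E|\Pi_m\xi|^2\le m$ and
$$\operatorname{Var}|\Pi_m\xi|^2=(\kappa-1)\sum_ip_{ii}^2+2\sum_{i\ne k}p_{ik}^2\le(\kappa+1)m .$$

Fix $s\in(1,t)$. If $\ell\ge2$ and $|\Pi_{\ell^2}\xi|^2\le s\ell^2$, then for all $m$ with $(\ell-1)^2<m\le\ell^2$,
$$\sqrt{A_{n,m}}\le\frac{|\Pi_{\ell^2}\xi|+|b|}{\ell-1}\le\frac{\ell\sqrt s+\sup|g|}{\ell-1}.$$
The right side is less than $\sqrt t$ for large $\ell$. So for all large $L$, uniformly in $n$, Chebyshev's inequality gives
$$P\Big(\max_{m>L^2}A_{n,m}>t\Big)\le\sum_{\ell>L}P\big(|\Pi_{\ell^2}\xi|^2>s\ell^2\big)\le\sum_{\ell>L}\frac{\kappa+1}{(s-1)^2\ell^2}.$$
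Combine this with (4) for $M=L^2$ and let $L\to\infty$. We obtain
$$\liminf_{n\to\infty}P\big(N(\xi+b)^2\le t\big)\ge P\big(\mathcal T(g)\le t\big).\qquad∎$$

**Proof of Theorem 1.** Here $W=W^0$. Put $\xi_i=\sqrt{12}\,(V_i-\frac12)$. By the triangle inequality and Lemma 1,
$$\big|N(\sqrt{12}\,W)-N(\xi)\big|\le\sqrt{12}\,N(W^0-V)\to0\quad\text{in probability}.$$
So (1) and Lemma 2 give $R_n\Rightarrow\mathcal T(0)$.

To identify the limit, use the Sparre Andersen–Spitzer identity [7, 8]: every random walk $(S_m)$ with i.i.d. real steps and $S_0=0$ satisfies
$$P(S_m\le0\text{ for all }m\ge1)=\exp\Big\{-\sum_{m=1}^\infty\frac{P(S_m>0)}m\Big\}. \tag{5}$$
With steps $Z_j^2-t$, this says that $P(\mathcal T(0)\le t)=G(t)$. Since $P(\chi_j^2>j)\to\frac12$, we have $G(1)=0$, so there is no atom at $1$ either. Thus $G$ is continuous, and the convergence holds at every $t$. ∎

## 4. Local power and efficiency

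One more application of (2) and (3) shows that a local alternative simply shifts the rank vector.

**Lemma 3.** *Under the hypotheses of Theorem 2, put $\rho=(r(x_i))_{i\le n}$. Then $N(W-W^0-h_0\rho)\to0$ in probability.*

*Proof.* All estimates below are uniform in the indices. Let $D=W-W^0$. Then
$$D_i=\frac1{n-1}\sum_{k\ne i}B_{ik},\qquad B_{ik}=1\{\epsilon_k-\epsilon_i<\rho_i-\rho_k\}-1\{\epsilon_k-\epsilon_i<0\}.$$
We have $\rho_i=O(n^{-1/2})$, and each $B_{ik}$ takes its values either in $\{0,1\}$ or in $\{0,-1\}$. Hence
$$EB_{ik}=H(\rho_i-\rho_k)-H(0)=h_0(\rho_i-\rho_k)+o(n^{-1/2}),\qquad EB_{ik}^2=|EB_{ik}|=O(n^{-1/2}).$$

*Mean.* Averaging over $k$ gives $ED_i=h_0(\rho_i-\bar\rho)+o(n^{-1/2})$, where $\bar\rho$ is the average of the $\rho_i$. The vector of remainders has Euclidean norm $o(1)$. By (2) and $N(\mathbf 1)=0$, it follows that $N(ED-h_0\rho)\to0$.

*Fluctuation.* For a unit vector $c$,
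$$(n-1)\langle D,c\rangle=\sum_{i\ne k}c_iB_{ik}.$$
Terms with disjoint index pairs are independent. Each ordered pair shares an index with fewer than $4(n-1)$ ordered pairs, itself included. Using $\operatorname{Cov}(X,X')\le\frac12(EX^2+EX'^2)$, we get
$$\operatorname{Var}\langle D,c\rangle\le\frac4{n-1}\sum_{i\ne k}c_i^2\,EB_{ik}^2\le4\max_{i\ne k}EB_{ik}^2=O(n^{-1/2}).$$
By (3), $E\,N(D-ED)^2=O(n^{-1/2}\log n)\to0$. The triangle inequality completes the proof. ∎

**Proof of Theorem 2.** Take $\xi_i=\sqrt{12}\,(V_i-\frac12)$ and $g=\sqrt{12}\,h_0a\beta$, and let $b$ be as in Lemma 2. Since $a_n\to a$, we have $|\sqrt{12}\,h_0\rho-b|\to0$. Lemmas 1 and 3 and inequality (2) now give
$$N\big(\sqrt{12}\,W-\xi-b\big)\to0\quad\text{in probability}.$$
By (1) and Lemma 2, $R_n\Rightarrow\mathcal T(g)$.

For $t>1$, Chebyshev's inequality gives $P(\chi_j^2>jt)\le2/\{j(t-1)^2\}$, so the series defining $G(t)$ converges. Its terms are strictly decreasing in $t$. Thus the continuous function $G$ vanishes at $1$ and is strictly increasing on $(1,\infty)$. By Theorem 1, the critical values of a level $\alpha$ test converge to $t_\alpha>1$. As $\mathcal T(g)$ has no atom at $t_\alpha$, the power tends to $P(\mathcal T(g)\ge t_\alpha)$. ∎

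**Proof of Theorem 3.** We first check that the familiar formula $h_0=\int f^2$ holds under our weaker hypothesis. Put $f_\delta(x)=\{F(x+\delta)-F(x)\}/\delta$. By Fubini's theorem, as $\delta\downarrow0$,
$$\int f_\delta^2=\frac{E(\delta-|\epsilon_1-\epsilon_2|)_+}{\delta^2}=\frac1{\delta^2}\int_0^\delta\{H(u)-H(-u)\}\,du\to h_0 .$$
Jensen's inequality gives $\int f_\delta^2\le\int f^2$. Since $f_\delta\to f$ almost everywhere, Fatou's lemma gives the reverse inequality in the limit. So $h_0=\int f^2>0$.

For the ordinary test, apply Lemma 2 with $\xi_i=(\epsilon_i-E\epsilon_1)/\sigma$. Together with the consistency of $\hat\sigma^2$, it gives $T_n\Rightarrow\mathcal T(0)$ under the null hypothesis and $T_n\Rightarrow\mathcal T(\beta/\sigma)$ under $r=\beta/\sqrt n$. As in the preceding proof, the limiting power is $P(\mathcal T(\beta/\sigma)\ge t_\alpha)$.

For the rank test with $n^*$ observations, write
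$$\frac{\beta}{\sqrt n}=\sqrt{\frac{n^*}{n}}\cdot\frac{\beta}{\sqrt{n^*}},\qquad \sqrt{\frac{n^*}{n}}\to a:=\frac1{\sqrt{12}\,\sigma h_0}.$$
Theorem 2 applies along any subsequence on which $n^*$ is strictly increasing, and every subsequence contains one of these. Since $\sqrt{12}\,h_0a\beta=\beta/\sigma$, the limiting power is again $P(\mathcal T(\beta/\sigma)\ge t_\alpha)$. ∎

## Appendix: the classical identity (5)

For completeness, here is the cyclic shift proof of Feller [2, Sections XII.6–7].

Call $m\ge1$ a *ladder epoch* if $S_m>S_l$ for $0\le l<m$. Let $q$ be the probability that a ladder epoch exists, so that the left side of (5) is $1-q$. The walk starts afresh at each ladder epoch, so there are at least $\nu$ of them with probability $q^\nu$. Put $L_m=1/\nu$ if $m$ is the $\nu$th ladder epoch, and $L_m=0$ if $m$ is not a ladder epoch. Then
$$\sum_{m\ge1}EL_m=\sum_{\nu\ge1}\frac{q^\nu}{\nu}=-\log(1-q).$$
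It suffices to show that $m\,EL_m=P(S_m>0)$. This follows if the values of $L_m$ over the $m$ cyclic shifts of the first $m$ steps add up to $1\{S_m>0\}$.

If $S_m\le0$, all these values are $0$. If $S_m>0$, extend the $m$ steps periodically to $\mathbb Z$, with partial sums satisfying $s_{k+m}=s_k+S_m$. Call $k$ a *record* if $s_k>s_l$ for all $l<k$; it is enough to check $k-m\le l<k$. Records exist, for example the least $k$ with $s_k>0$. They form an $m$-periodic set, with $\nu\ge1$ elements per period, say.

The shift that starts after position $k$ has $m$ as a ladder epoch exactly when $k+m$, or equivalently $k$, is a record. In that case its ladder epochs correspond to the $\nu$ records in $(k,k+m]$. So exactly $\nu$ shifts contribute, each with value $1/\nu$. ∎

## References

1. R. L. Eubank and J. D. Hart, Testing goodness-of-fit in regression via order selection criteria, *Ann. Statist.* **20** (1992), 1412–1425.
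2. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
3. J. Hájek, Some extensions of the Wald–Wolfowitz–Noether theorem, *Ann. Math. Statist.* **32** (1961), 506–523.
4. J. D. Hart, *Nonparametric Smoothing and Lack-of-Fit Tests*, Springer, 1997. (Theorem numbers are as quoted in [5].)
5. J. D. Hart, Smoothing-inspired lack-of-fit tests based on ranks, in *Beyond Parametrics in Interdisciplinary Research: Festschrift in Honor of Professor Pranab K. Sen*, IMS Collections **1** (2008). arXiv:0805.2285.
6. W. Hoeffding, A class of statistics with asymptotically normal distribution, *Ann. Math. Statist.* **19** (1948), 293–325.
7. E. Sparre Andersen, On the fluctuations of sums of random variables II, *Math. Scand.* **2** (1954), 195–223.
8. F. Spitzer, A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.* **82** (1956), 323–339.
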